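\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,slashed}
\newcommand{\sla}[1]{\slashed{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\cJ}{{\cal J}}
\allowdisplaybreaks

\begin{document}

\title{Nonperturbative corrections to $B\to X_s\ell^+\ell^-$ at order $1/m_b^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the operator product expansion for the dilepton mass spectrum in $B\to X_s\ell^+\ell^-$ from ${\cal O}(1/m_b^3)$ to ${\cal O}(1/m_b^4)$. At lowest order in $\alpha_s$ we obtain the coefficients of all dimension seven operators in closed form, including the dipole contributions, the endpoint distributions and the four--fermion operators. For $q^2>14.4\,{\rm GeV}^2$, two published estimates of the dimension seven two--quark matrix elements give corrections of $1\%$ and $5\%$ of the parton rate, compared with $18\%$ and $29\%$ from the Darwin term. In the ratio to $B\to X_u\ell\bar\nu$ with the same cut their effect is about $1\%$ or less.
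\end{abstract}

\maketitle

The inclusive decay $B\to X_s\ell^+\ell^-$ has been measured by Belle and BaBar \cite{exp}. Above the $\psi'$ resonance its rate can also be assembled from the exclusive modes measured by LHCb \cite{isidori,huber}. This region offers an independent test of the deviations from the standard model reported in exclusive $b\to s\ell^+\ell^-$ decays. The prediction there has an uncertainty of over $20\%$, mostly from power corrections \cite{huber}. These are large because the expansion parameter is effectively $\Lambda_{\rm QCD}/(m_b-\sqrt{q^2})$ \cite{neubert}.

The ${\cal O}(1/m_b^2)$ corrections were calculated in \cite{second}. Bauer and Burrell \cite{bb} obtained the ${\cal O}(1/m_b^3)$ corrections and found them to be about as large, which leaves the size of the next order in doubt. Ligeti and Tackmann \cite{lt} completed the endpoint terms and showed that most of these corrections cancel in the ratio to $B\to X_u\ell\bar\nu$ with the same cut. Current predictions still stop at this order \cite{huber}. The ${\cal O}(1/m_b^4)$ terms are known for semileptonic decays \cite{dmt,fmv,charm,mmv}, nonleptonic widths \cite{llm} and the total $B\to X_s\gamma$ rate \cite{mv}.

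Here we calculate them for the $B\to X_s\ell^+\ell^-$ spectrum. The part proportional to $|C_9|^2+|C_{10}|^2$ has the same form as in semileptonic decay and serves as a check. To our knowledge the $C_7C_9$ and $|C_7|^2$ spectra are new, and both the rate and the ratio require them.

The effective Hamiltonian is
\begin{equation}
{\cal H}_{eff}=-\frac{4G_F}{\sqrt2}V_{ts}^*V_{tb}\sum_iC_iO_i ,
\end{equation}
with the operators of \cite{lt}. We work at lowest order in $\alpha_s$, take the leptons massless and drop the part of $O_7$ proportional to $m_s$. Factorizable loops of $O_{1-6}$ may be absorbed into $C_7$ and $C_9$. Nonfactorizable charm loops are a separate effect, which we do not treat. We set $m_b=1$ and write $s=q^2$, $z=1-s$ and $a=m_s^2$. Left and right handed leptons couple to $(C_9\mp C_{10})\cJ_9+2C_7\cJ_7$, where
\begin{equation}
\cJ_i^\mu=\bar s_L\Gamma_i^\mu b,\qquad
\Gamma_9^\mu=\gamma^\mu-\frac{q^\mu\sla q}{s},\qquad
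\Gamma_7^\mu=\frac{\gamma^\mu\sla q-q^\mu}{s}=\Gamma_9^\mu\,\frac{\sla q}{s}.
\label{currents}
\end{equation}
The spectrum is
\begin{align}
\frac{d\Gamma}{ds}&=\frac{G_F^2\alpha^2m_b^5}{768\pi^5}|V_{ts}^*V_{tb}|^2
\Big[(|C_9|^2+|C_{10}|^2)F_{99}+4\,{\rm Re}(C_7C_9^*)F_{79}+4|C_7|^2F_{77}\Big],\\
F_{ij}&=-\frac{2s}{\pi}\int d\Phi\int d^4x\,e^{-iq\cdot x}\av{\cJ_i^\dagger(x)\cdot\cJ_j(0)}_B .
\label{Fdef}
\end{align}
Here $d\Phi=(2/\pi)\,d^4q\,\delta(q^2-s)\theta(q^0)$ and $\av{\dots}_B=\av{B|\dots|B}/2M_B$. The $F_{ij}$ are real by time reversal invariance.

The two--quark part of the operator product expansion (OPE) follows from contracting the strange quark in a background gluon field, as in \cite{dmt}. Define
\begin{equation}
P_\mu=iD_\mu,\qquad K=P-q,\qquad {\cal D}=\delta(\sla K^2-a),\qquad S=\sla K{\cal D},
\end{equation}
and abbreviate $\av X=\av{\bar bXb}_B$ and $\ps X=\int d\Phi\,\av X$. The cut propagator is $2\pi(S+m_s{\cal D})$. The chiral projectors remove its mass term and parity removes the remaining $\gamma_5$, so that $F_{ij}=-2s\,\ps{\bar\Gamma_i^\mu S\,\Gamma_{j\mu}}$.

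Split $S=S_V+S_A$ into the terms with one and with three antisymmetrized Dirac matrices. Then $\gamma^\mu S\gamma_\mu=-2S+4S_A$. The equation of motion $\sla Pb=b$ and the identity $\sla KS=a{\cal D}$ give $\ps{\sla qS}=\ps{S\sla q}=\ps S-a\ps{\cal D}$ and $\ps{\sla qS\sla q}=(1+a)\ps S-2a\ps{\cal D}$. To all orders in $1/m_b$ we therefore have
\begin{align}
\tfrac12F_{99}&=(1+a+2s)\ps S-2a\ps{\cal D}-4sA_0, & A_0&=\ps{S_A},\nonumber\\
\tfrac12F_{79}&=3\ps S-3a\ps{\cal D}-4A_1, & A_1&=\tfrac12\ps{\{\sla q,S_A\}},\nonumber\\
\tfrac12sF_{77}&=(2+2a+s)\ps S-4a\ps{\cal D}-4A_2, & A_2&=\ps{\sla qS_A\sla q}.
\label{reduce}
\end{align}

Through dimension seven these quantities depend on the eight reparametrization invariant matrix elements of \cite{mv,fmv}. With $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$, let
\begin{gather}
G_{\mu\nu}=[P_\mu,P_\nu],\qquad \nabla_\mu Y=[P_\mu,Y],\qquad J_\nu=\nabla^\mu G_{\mu\nu},\nonumber\\
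E_\mu(p)=p^\nu G_{\nu\mu},\qquad \Sigma=\tfrac12\gamma^{\mu\nu}G_{\mu\nu},\qquad G^2=G_{\mu\nu}G^{\mu\nu},
\end{gather}
so that $\sla P^2=P^2+\Sigma$. For a meson of velocity $v$ the matrix elements are
\begin{align}
\mu_3&=\av1, & \mu_G&=\av\Sigma, & \rho_D&=\tfrac14\av{[P_\mu,[P^2,P^\mu]]},\nonumber\\
r_G&=\av{G^2}, & r_E&=\av{E(v)^2}, & s_E&=\av{\gamma^{\alpha\beta}E_\alpha(v)E_\beta(v)},\nonumber\\
s_B&=\av{\gamma^{\alpha\beta}G_{\mu\alpha}G^\mu{}_\beta}, & s_{qB}&=2\av{\nabla^2\Sigma}.
\label{params}
\end{align}
In \cite{fmv} they are called $\mu_3$, $\mu_G^2$, $\tilde\rho_D^3$, $r_G^4$ and so on. The last five have dimension seven. The intermediate steps are shorter in terms of the combinations
\begin{gather}
j=-2\rho_D-r_G,\qquad \kappa=\tfrac12s_{qB}-2s_B,\qquad d=j+\tfrac12\kappa,\qquad \tilde\mu=\mu_G-\tfrac12d,\nonumber\\
\beta=\tfrac12(r_G+s_B),\qquad e=\beta-r_E,\qquad \omega=\tfrac16(\kappa-s_B+2s_E).
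\label{combos}
\end{gather}

We evaluate (\ref{reduce}) in three steps: we expand the propagator, integrate over $q$, and take matrix elements. For the first step we use the ordering of the gauge covariant Wigner transform \cite{egv}. If $Y$ is a local gluon field and $p$ a commuting vector, the \emph{symbol} $Ye^{x\cdot p}$ stands for the operator $UYU$, with $U=e^{x\cdot P/2}$. Other functions of $p$ follow by linearity. A symbol has order $n$ if its fields contain $n$ covariant derivatives, and we discard order five and higher.

The formula for the derivative of an exponential gives
\begin{equation}
P_\mu U=U\big[P_\mu-\tfrac12E_\mu(x)+\tfrac18x\!\cdot\!\nabla E_\mu(x)+\dots\big]
=2\frac{\partial U}{\partial x^\mu}+U\big[-\tfrac14E_\mu(x)+\tfrac1{12}x\!\cdot\!\nabla E_\mu(x)+\dots\big].
\end{equation}
For $UP_\mu$ the brackets stand on the left of $U$, with $x\to-x$ inside them. Hence $P^+_\mu=\frac12\{P_\mu,\cdot\,\}$ and $P^-_\mu=[P_\mu,\cdot\,]$ act on symbols as
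\begin{align}
P^+_\mu Y&=p_\mu Y-\tfrac18[G_{\nu\mu},\partial^\nu Y]+\tfrac1{24}\{\nabla_\rho G_{\nu\mu},\partial^\rho\partial^\nu Y\},\nonumber\\
P^-_\mu Y&=\nabla_\mu Y-\tfrac12\{G_{\nu\mu},\partial^\nu Y\},
\label{star}
\end{align}
where $\partial=\partial/\partial p$ and $\nabla$ acts only on the fields. In terms of these,
\begin{equation}
\tfrac12\{P^2,Y\}=\big[(P^+)^2+\tfrac14(P^-)^2\big]Y,\qquad
\tfrac12\{\sla P,Y\}=\tfrac12\{\gamma^\alpha,P^+_\alpha Y\}+\tfrac14[\gamma^\alpha,P^-_\alpha Y].
\label{anti}
\end{equation}
We have omitted from $P^-$ a term of order four that acts on field--free symbols. We use (\ref{anti}) on such symbols only when they are Dirac scalars, and then this term drops out.

For a function $g(p^2)$ the operator anticommutator $\frac12\{\Sigma,g\}$ has the symbol $g\Sigma+\frac18(\partial\cdot\nabla)^2(g\Sigma)$. Writing $E=E(p)$, we find from (\ref{star}) and (\ref{anti})
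\begin{align}
\tfrac12\{\sla P^2,g\}&=g\,(p^2+\Sigma)+g'\big(\tfrac23p\!\cdot\!J+\tfrac12G^2+\tfrac14\nabla^2\Sigma\big)+g''\big(E^2+\tfrac12(p\!\cdot\!\nabla)^2\Sigma\big),\nonumber\\
\tfrac12\{\sla P^2,g\Sigma\}&=g\,\big(p^2\Sigma+\Sigma^2+\tfrac14\nabla^2\Sigma\big).
\label{heat}
\end{align}
On symbols of order three or four the same operation is multiplication by $p^2$. We can now integrate $\partial_te^{t\sla P^2}=\frac12\{\sla P^2,e^{t\sla P^2}\}$ order by order. Replacing $t^ne^{tp^2}$ by $g^{(n)}(p^2)$ in the solution gives
\begin{equation}
g(\sla P^2)=g+g'\Sigma+g''\big(M+\tfrac13p\!\cdot\!J\big)+g'''\big(\tfrac13E^2+\tfrac16(p\!\cdot\!\nabla)^2\Sigma\big),
\label{symbol}
\end{equation}
where $M=\frac12\Sigma^2+\frac14G^2+\frac14\nabla^2\Sigma$. The Dirac scalar part of $M$ cancels. Its $\gamma_5$ part contributes neither to $S$ nor to any matrix element at this order. We may thus take $M=\frac14\nabla^2\Sigma-\frac12\gamma^{\alpha\beta}G_{\mu\alpha}G^\mu{}_\beta$.

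The symbol of ${\cal D}$ is (\ref{symbol}) with $p\to k=p-q$ and $g\to\Delta\equiv\delta(k^2-a)$. Introduce the notation
\begin{equation}
k\circ Y=\tfrac12\{\sla k,Y\},\qquad Z(k)=\gamma^\alpha\circ[E_\alpha(k),\Sigma],\qquad N(k)=\{E^\beta(k),G_{\beta\alpha}\}\gamma^\alpha ,
\end{equation}
where $\gamma^\alpha\circ Y=\frac12\{\gamma^\alpha,Y\}$. Applying (\ref{anti}) to $S=\frac12\{\sla K,{\cal D}\}$ and using $[\gamma^\alpha,\Sigma]=2G^\alpha{}_\nu\gamma^\nu$, we obtain
\begin{align}
S_V&=\sla k\big[\Delta+\tfrac13\Delta''k\!\cdot\!J+\tfrac13\Delta'''E(k)^2\big]+\tfrac23\Delta'\sla J+\Delta''\big[\tfrac13k\!\cdot\!\nabla\sla E(k)-\tfrac12N(k)\big],\nonumber\\
S_A&=\Delta'\,k\circ\Sigma+\Delta''\big[k\circ M-\tfrac14Z(k)\big]+\tfrac16\Delta'''\,k\circ(k\!\cdot\!\nabla)^2\Sigma .
\end{align}
The Bianchi identity $\gamma^\alpha\circ\nabla_\alpha\Sigma=0$ implies
\begin{equation}
(\partial\!\cdot\!\nabla)^2(g\,k\circ\Sigma)=4g''\,k\circ(k\!\cdot\!\nabla)^2\Sigma+2g'\big[k\circ\nabla^2\Sigma-Z(k)\big].
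\label{bianchi}
\end{equation}
With $T=1+\frac1{24}(\partial\cdot\nabla)^2$, which commutes with the $q$ integration, $S_A$ becomes
\begin{equation}
S_A=T(\Delta'\,k\circ\Sigma)+\Delta''\,\Omega(k),\qquad
\Omega(k)=k^\beta\Omega_\beta=k\circ\big(M-\tfrac1{12}\nabla^2\Sigma\big)-\tfrac16Z(k).
\end{equation}

The second step is the phase space integration. Let $y=p^2$, and for $\sqrt s<\sqrt y-\sqrt a$ define
\begin{equation}
\phi=\frac{\sqrt{(y-s-a)^2-4as}}{y},\qquad \psi=\frac{y+s-a}{2y}\,\phi,\qquad \eta=\phi-\psi .
\end{equation}
These functions vanish for larger $s$. On them a prime denotes $\partial/\partial y$ and a dot denotes $-\partial/\partial a$, both in the sense of distributions. Integration over $d\Phi$ sends $\Delta\to\phi$, $q_\alpha\Delta\to\psi p_\alpha$ and $k_\alpha\Delta\to\eta p_\alpha$. Differentiating these relations with $\partial_\alpha\Delta=2k_\alpha\Delta'$ and $\dot\Delta=\Delta'$ gives $\dot\psi=\dot\phi-\phi'$ and
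\begin{align}
k_\alpha\Delta'&\to\phi'p_\alpha,\nonumber\\
k_\alpha k_\beta\Delta''&\to\phi''p_\alpha p_\beta-\tfrac12\dot\psi\,g_{\alpha\beta},\nonumber\\
k_\alpha k_\beta k_\gamma\Delta'''&\to\phi'''p_\alpha p_\beta p_\gamma-\tfrac12\dot\psi'(g_{\alpha\beta}p_\gamma+g_{\alpha\gamma}p_\beta+g_{\beta\gamma}p_\alpha),\nonumber\\
q_\alpha k_\beta\Delta'&\to\psi'p_\alpha p_\beta+\tfrac12\psi\,g_{\alpha\beta},\nonumber\\
q_\alpha q_\gamma k_\beta\Delta''&\to\xi\,p_\alpha p_\beta p_\gamma+\tfrac12(\dot\psi-\psi')(g_{\alpha\beta}p_\gamma+g_{\gamma\beta}p_\alpha)-\tfrac12\psi'g_{\alpha\gamma}p_\beta .
\end{align}
Contracting the last line with $g^{\alpha\gamma}$ fixes $y\xi=s\dot\phi'-\dot\psi+3\psi'$.

For $A_2$ we write $\sla q(k\circ\Sigma)\sla q=s\,k\circ\Sigma-\sla q\,[\sla q,k\circ\Sigma]$. The commutator is antisymmetric in $q$ and $k$, so inside it $q$ may be replaced by $p$. We also use $\gamma^\alpha\circ(\gamma_\alpha\circ\Sigma)=2\Sigma$, and $\gamma^\alpha Y\gamma_\alpha=2Y$ for three antisymmetrized Dirac matrices. With $W=p\circ(p\circ\Sigma)$ and all arguments equal to $p$, the integrals are
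\begin{align}
{\cal D}&\to\phi+\dot\phi\Sigma+\ddot\phi M+\tfrac13\dot\phi'p\!\cdot\!J+\dot\phi''\big(\tfrac13E^2+\tfrac16(p\!\cdot\!\nabla)^2\Sigma\big)-\ddot\psi\big(\tfrac16G^2+\tfrac1{12}\nabla^2\Sigma\big),\nonumber\\
S_V&\to\eta\sla p+\tfrac13\phi''\big(\sla p\,p\!\cdot\!J+p\!\cdot\!\nabla\sla E\big)+\tfrac13(2\dot\phi-\dot\psi)\sla J+\tfrac13\phi'''\sla pE^2\nonumber\\
&\qquad-\tfrac16\dot\psi'(\sla pG^2-N)-\tfrac12\dot\phi'N,\nonumber\\
S_A&\to T(\phi'\,p\circ\Sigma)+\dot\phi'\Omega,\nonumber\\
q\circ S_A&\to T(\psi\Sigma+\psi'W)+\dot\psi'\,p\circ\Omega+\tfrac12\dot\psi\,\gamma^\beta\circ\Omega_\beta,\nonumber\\
\sla qS_A\sla q&\to T\big[(s\phi'+\psi)\,p\circ\Sigma\big]+\xi\,\sla p\Omega\sla p+(\dot\psi-\psi')\gamma^\beta\circ\Omega_\beta-\psi'\Omega .
\label{integrated}
\end{align}

The third step is to take matrix elements. In a symbol of order four we may set $p=v$, project with $(1+\sla v)/2$ on both sides, and drop an overall $v\cdot\nabla$. We need the identities
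\begin{align}
\nabla^2G_{\alpha\beta}&=\nabla_\alpha J_\beta-\nabla_\beta J_\alpha+2[G_{\mu\alpha},G^\mu{}_\beta],\nonumber\\
\gamma^\alpha\circ(\gamma^\beta\circ\Sigma)&=g^{\alpha\beta}\Sigma-\gamma^{\beta\sigma}G^\alpha{}_\sigma ,
\label{ids}
\end{align}
the first of which follows from the Bianchi identity. Together with (\ref{params}) they give
\begin{gather}
\av{\Sigma^2}=-s_B-\tfrac12r_G,\quad \av{\nabla^2\Sigma}=\kappa+2s_B,\quad \av{\gamma^{\alpha\beta}\nabla_\alpha J_\beta}=4\av M=\kappa,\nonumber\\
\av N=-2r_E,\quad \av Z=-2s_E,\quad \av\Omega=\omega,\quad \av{\gamma^\beta\circ\Omega_\beta}=\tfrac13\kappa .
\label{order4}
\end{gather}

For symbols of lower order we use the fact that $\frac12\{\sla P,\cdot\,\}$ and $\frac12\{\sla P^2,\cdot\,\}$ leave matrix elements unchanged. At order three this allows us to put $g(p^2)=g(1)$, and it gives $\av{\sla Y}=\av{p\cdot Y}+\frac12\av{\gamma^{\alpha\beta}\nabla_\alpha Y_\beta}$ for a vector $Y_\beta$. Since $[P_\mu,[P^2,P^\mu]]=-2G^2-\{P^\mu,J_\mu\}$, we find
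\begin{equation}
\av{p\!\cdot\!J}=\av{\sla p\,p\!\cdot\!J}=j,\qquad \av{\sla J}=d,\qquad \av{p\!\cdot\!\nabla\sla E}=-s_E .
\end{equation}
At orders zero and two we use (\ref{heat}), (\ref{symbol}) and three cases of (\ref{anti}):
\begin{align}
\tfrac12\{\sla P,g\}&=g\sla p+\tfrac16g'\sla J+\tfrac13g''\,p\!\cdot\!\nabla\sla E,\nonumber\\
\tfrac12\{\sla P,g\Sigma\}&=g\,p\circ\Sigma+\tfrac12g\sla J-\tfrac14g'Z-\tfrac12g'N,\nonumber\\
\tfrac12\{\sla P,g\,p\circ\Sigma\}&=gW-\tfrac14g\,\gamma^{\alpha\beta}G_{\mu\alpha}G^\mu{}_\beta+\dots
\end{align}
In the last line the order three term vanishes by the Bianchi identity. The dots are order four terms containing $\gamma_5$ or $p_\mu\gamma^{\mu\nu}$, which the projectors remove. It follows that
\begin{align}
\av{g\Sigma}&=g\mu_G+g'(\beta-\tfrac14\kappa),\nonumber\\
\av g&=g\mu_3-g'\mu_G-g''(\beta+\tfrac13j)-\tfrac13g'''r_E,\nonumber\\
\av{g\sla p}&=\av g-\tfrac16g'd+\tfrac13g''s_E,\nonumber\\
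\av{g\,p\circ\Sigma}&=\av{gW}-\tfrac14gs_B=g\tilde\mu+g'(e-\tfrac14\kappa-\tfrac12s_E),
\end{align}
where functions outside the brackets are evaluated at $y=1$. By (\ref{bianchi}) and (\ref{ids}), the matrix elements of $(\partial\cdot\nabla)^2$ acting on $g\Sigma$, $g\,p\circ\Sigma$ and $gW$ are $g's_{qB}$, $g'(s_{qB}+4s_E)$ and $g'(s_{qB}+4s_E)+2gs_B$. Therefore
\begin{align}
\av{T(g\Sigma)}&=g\mu_G+g'(\beta+\tfrac16s_B-\tfrac16\kappa),\nonumber\\
\av{T(g\,p\circ\Sigma)}&=\av{T(gW)}-\tfrac13gs_B=g\tilde\mu+g'(e-\omega).
\label{withT}
\end{align}

Inserting (\ref{order4})--(\ref{withT}) into (\ref{integrated}), we arrive at
\begin{align}
\ps{\cal D}&=\phi\mu_3+\dot\psi\mu_G+\dot\psi'(\beta+\tfrac13j)+\tfrac13\dot\psi''r_E+\tfrac16\ddot\psi(\kappa-2\beta),\nonumber\\
\ps S&=A_0+\eta\mu_3-\eta'(\mu_G+\tfrac16d)-\eta''\beta+\tfrac13\psi''(j-s_E)+\tfrac13(2\dot\phi-\dot\psi)d\nonumber\\
&\qquad+(\tfrac13\psi'''+\dot\phi')r_E-\tfrac16\dot\psi'(r_G+2r_E),\nonumber\\
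A_0&=\phi'\tilde\mu+\phi''e+\dot\psi'\omega,\nonumber\\
A_1&=\psi\mu_G+\psi'(\tilde\mu+\beta+\tfrac12s_B-\tfrac16\kappa)+\psi''(e-\omega)+\tfrac16\dot\psi\kappa+\dot\psi'\omega,\nonumber\\
A_2&=sA_0+\psi\tilde\mu+\psi'e+(\dot\psi-\psi')(\tfrac13\kappa-\omega).
\label{master}
\end{align}
Equations (\ref{reduce}) and (\ref{master}) give the two--quark OPE of the currents (\ref{currents}) through ${\cal O}(1/m_b^4)$, for any mass of the final quark.

The limit of small $m_s$ is singular at the endpoint $z=0$. To describe it we define
\begin{equation}
L_1(z)=\Big[\frac{\theta(z)}z\Big]_+-\delta(z)\log m_s,\qquad L_2(z)=-\frac{dL_1}{dz},
\label{L12}
\end{equation}
where the plus distribution integrates to zero on $[0,1]$. For $z>0$ we have $L_n=1/z^n$. As $a\to0$, $\phi\to1-s/y$ and $\psi\to\frac12(1-s^2/y^2)$ for $s<y$. The function $(y-s)\dot\phi$ converges in the mean to $1+s/y$, which determines $\dot\phi$ up to a delta function. Its coefficient is fixed by $\int ds\,\dot\phi=\log(y/a)-1+a/y$, with the result
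\begin{equation}
\dot\phi\to2L_1(y-s)-\frac{\theta(y-s)}y-\delta(y-s)\log y .
\end{equation}
Differentiating and setting $y=1$, we obtain
\begin{gather}
\phi'=s,\quad \phi''=-2s+\delta,\quad \psi'=s^2,\quad \psi''=-3s^2+\delta,\quad \psi'''=12s^2-4\delta+\delta',\nonumber\\
\dot\phi=2L_1-1,\qquad \dot\phi'=-2L_2+1-2\delta,\qquad a\ddot\psi=\delta ,
\end{gather}
where $\delta=\delta(z)$ and $\delta'=d\delta/dz$. In particular $a\ps{\cal D}\to\frac16(\kappa-2\beta)\delta$ survives the limit. Using $zL_1=1$, $zL_2=L_1-\delta$ and $z\delta'=-\delta$ in (\ref{reduce}), we find our main result:
\begin{align}
F_{99}&=z^2(1+2s)\mu_3+(4s^3-6s^2)\mu_G+\Big[\frac{20+12s-6s^2+20s^3}{3}-8L_1-4\delta\Big]\rho_D+H_{99},\nonumber\\
F_{79}&=3z^2\mu_3+(2s^2-4)\mu_G+\big[4+4s+2s^2-8L_1-4\delta\big]\rho_D+H_{79},\nonumber\\
sF_{77}&=z^2(2+s)\mu_3+(2s^3-4)\mu_G+\Big[\frac{4+12s+12s^2+10s^3}{3}-8L_1-4\delta\Big]\rho_D+H_{77}.
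\label{result}
\end{align}
The ${\cal O}(1/m_b^4)$ terms are
\begin{align}
H_{ij}&=c\,L_2+2r_E\,\delta'+\sum_XX\big[u^X_{ij}L_1+w^X_{ij}\,\delta+h^X_{ij}(s)\big],\nonumber\\
c&=2r_G-8r_E+\tfrac43s_E-2s_B+\tfrac13s_{qB},
\label{H}
\end{align}
where $X$ runs over the five dimension seven matrix elements. The coefficients are listed in Table~\ref{coeffs}.

\begin{table}
\caption{The coefficients of the ${\cal O}(1/m_b^4)$ corrections in (\ref{H}).}
\label{coeffs}
\begin{ruledtabular}
\begin{tabular}{ccccl}
$ij$ & $X$ & $u^X_{ij}$ & $w^X_{ij}$ & $h^X_{ij}(s)$\\ \hline
99 & $r_G$ & $-16/3$ & $2$ & $(9+2s+8s^2-8s^3)/3$\\
 & $r_E$ & $16/3$ & $-16$ & $(4+16s-8s^2+48s^3)/3$\\
 & $s_E$ & $-8/3$ & $8/3$ & $(2-2s^2+12s^3)/3$\\
 & $s_B$ & $0$ & $-6$ & $(7+6s+18s^2-20s^3)/3$\\
 & $s_{qB}$ & $1/3$ & $5/6$ & $(-8-6s+s^2+2s^3)/12$\\ \hline
79 & $r_G$ & $-4$ & $1$ & $1$\\
 & $r_E$ & $0$ & $-12$ & $4+8s$\\
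 & $s_E$ & $0$ & $8/3$ & $-(2+4s+6s^2)/3$\\
 & $s_B$ & $4/3$ & $-5$ & $(1+4s-2s^2)/3$\\
 & $s_{qB}$ & $-1/3$ & $2/3$ & $-(2s+s^2)/12$\\ \hline
77 & $r_G$ & $-14/3$ & $2$ & $(s-2s^2-4s^3)/3$\\
 & $r_E$ & $8/3$ & $-14$ & $(8+20s+32s^2+24s^3)/3$\\
 & $s_E$ & $4/3$ & $4$ & $(-4-6s-8s^2+6s^3)/3$\\
 & $s_B$ & $14/3$ & $-6$ & $(-8-s+2s^2-10s^3)/3$\\
 & $s_{qB}$ & $-4/3$ & $5/6$ & $(10+4s+2s^2+s^3)/12$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The logarithms of $m_s$ signal mixing with four--fermion operators \cite{bb,lt,charm}. These operators arise when the strange quark fields in (\ref{Fdef}) are soft and left uncontracted. Let $Q=i\partial$ be the total momentum of the current, which replaces $q$ in (\ref{currents}). The $x$ integral gives $(2\pi)^4\delta^4(q-Q)$, so this contribution to $F_{ij}$ is $-64\pi^2\av{\cJ_i^\dagger\cdot Q^2\delta(s-Q^2)\cJ_j}_B$. It is to be expanded in the small quantity $Q^2-1$.

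By (\ref{currents}) and the equation of motion,
\begin{equation}
\cJ_7^\mu-\cJ_9^\mu=\frac1s\,\bar s_L\Gamma_9^\mu(z-\sla K)b=\bar s_L(\gamma^\mu-v^\mu\sla v)\sla v\sla K\,b+\dots,
\label{diff}
\end{equation}
where $K=-i\overleftarrow D$ is now the soft strange quark momentum and $z=2v\cdot K+\dots$. Relations of this type are familiar from exclusive decays \cite{gp}. The difference (\ref{diff}) is suppressed by $1/m_b$, so its square first enters at dimension eight. Three matrix elements therefore suffice:
\begin{gather}
f_1=16\pi^2\av{\cJ_9^\dagger\cdot Q^2\cJ_9}_B,\qquad
f_2=16\pi^2\av{\cJ_9^\dagger\cdot(Q^2-1)\cJ_9}_B,\nonumber\\
f_3=16\pi^2\,{\rm Re}\av{\cJ_9^\dagger\cdot(\cJ_7-\cJ_9)}_B .
\end{gather}
Here $f_1$ is the dimension six matrix element of \cite{bb} together with its $1/m_b$ correction, while $f_2$ and $f_3$ have dimension seven. The spectrum is completed by
\begin{equation}
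F_{ij}\to F_{ij}-4\big[(f_1+n_{ij}f_3)\,\delta+f_2\,\delta'\big],\qquad (n_{99},n_{79},n_{77})=(0,1,2).
\label{four}
\end{equation}

The strange quark loops of these operators, expanded through dimension seven, are already contained in (\ref{result}) and must be subtracted from the $f_i$. We make this subtraction with a quark of arbitrary mass $\mu$, which replaces $m_s$ by $\mu$ in (\ref{L12}). The three spectra are then independent of $\mu$, with
\begin{gather}
\frac{df_1}{d\log\mu}=2\rho_D-\frac14\sum_Xu^X_{99}X,\qquad \frac{df_2}{d\log\mu}=\frac c4,\nonumber\\
\frac{df_3}{d\log\mu}=-\frac16\big(2r_G-8r_E+4s_E+2s_B-s_{qB}\big).
\label{rge}
\end{gather}

We have checked the result in four ways. First, through ${\cal O}(1/m_b^3)$ the parameters of \cite{bb,lt} are related to ours by $\rho_D=\rho_1$, $\mu_G=3\lambda_2-3\rho_2-\rho_1$ and $\mu_3=1+\frac12(\lambda_1+\mu_G)$, with the time--ordered products absorbed in $\lambda_{1,2}$. For $\mu=m_b$, (\ref{result}) and (\ref{four}) then reduce to Eq.~(6) of \cite{lt}, including its endpoint terms.

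Second, the two--quark part of $2\int_0^1ds\,s^nF_{99}$ for $n=0,\dots,4$ reproduces the semileptonic rate and moments for a light final quark, Eqs.~(A.15) and (4.10)--(4.13) of \cite{fmv}. The agreement holds for all eight matrix elements. For example, the coefficient of $r_E$ for $n=1$ is $-\frac{1292}{45}-\frac{40}3\log a$.

The other two checks test the new terms. The combination $F_{99}-2F_{79}+F_{77}$ is the correlator of (\ref{diff}) with itself, so it can contain no endpoint distributions at this order. Since
\begin{equation}
\frac{L_1}s=L_1+\frac1s,\qquad \frac{L_2}s=L_2+L_1-\delta+\frac1s,\qquad \frac{\delta'}s=\delta'-\delta,
\label{divide}
\end{equation}
this requires $\sum_X(u_{99}^X-2u_{79}^X+u_{77}^X)X=-c$ and $\sum_X(w_{99}^X-2w_{79}^X+w_{77}^X)X=c+2r_E$. Table~\ref{coeffs} satisfies all ten conditions. Finally, (\ref{diff}) shows that the operator in $f_3$ is $-8\pi^2m_b$ times the operator $\widetilde R_2^s$ of \cite{llm}. The last line of (\ref{rge}), which we read off from $F_{79}$, agrees with the logarithms of the one loop matrix element in Eq.~(4.4) of that paper.

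We now impose a cut $s>\chi$ that removes the $J/\psi$ and $\psi'$, and call the resulting branching ratio ${\cal B}_\chi$. For constant Wilson coefficients it follows for any $\chi$ from (\ref{divide}) and
\begin{equation}
\int_\chi^1ds\,L_1=\log\frac{m_b(1-\chi)}\mu,\qquad \int_\chi^1ds\,L_2=-\frac1{1-\chi},
\end{equation}
where the integrals include the endpoint. As $\chi\to1$ the new correction, relative to the parton rate, grows as $-c/[m_b(1-\chi)]^4$.

For numerical illustration we take $\mu=m_b=4.9\,{\rm GeV}$ and $\chi=0.6$, which corresponds to $q^2>14.4\,{\rm GeV}^2$. We use the constants $C_7=-0.2611$, $C_9=4.207$ and $C_{10}=-4.175$ of \cite{lt}. The parton level integrals of $F_{99}$, $F_{79}$ and $F_{77}$ are $0.0512$, $0.0640$ and $0.0830$. Restoring $m_b$, we find
\begin{align}
\frac{{\cal B}_{0.6}}{{\cal B}_{0.6}^{\rm parton}}&=\mu_3-13.1\frac{\mu_G}{m_b^2}+\frac{168.6\,\rho_D-80.5\,f_1}{m_b^3}\nonumber\\
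&\quad+\frac{77.0\,r_G+63.9\,r_E+67.2\,s_E+17.7\,s_B-15.4\,s_{qB}+10.0\,f_3}{m_b^4}.
\label{numeric}
\end{align}
The matrix element $f_2$ enters only through the $q^2$ dependence of the Wilson coefficients.

The dimension seven matrix elements are poorly known. If each of the five two--quark parameters is bounded in magnitude by $(0.5\,{\rm GeV})^4$, their sum in (\ref{numeric}) is at most $2.6\%$. Table~\ref{sizes} shows the corrections for two published sets of values. One is derived from a fit to semileptonic moments \cite{fmv}, and the other from saturation by the lowest lying states \cite{mmv}. Both involve model assumptions, and we use them without scheme conversion, so they indicate only the size of the effect. In both cases the new terms are much smaller than those of the two preceding orders. Even when added in absolute value they amount to $4\%$ and $7\%$.

\begin{table}
\caption{Two estimates of the matrix elements, in powers of GeV, and the resulting two--quark corrections in (\ref{numeric}).}
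\label{sizes}
\begin{ruledtabular}
\begin{tabular}{c|ccccccc|ccc}
 & $\mu_G$ & $\rho_D$ & $r_G$ & $r_E$ & $s_E$ & $s_B$ & $s_{qB}$ & $\mu_G$ term & $\rho_D$ term & $1/m_b^4$\\ \hline
\cite{fmv} & 0.362 & 0.127 & $-0.006$ & 0.019 & $-0.072$ & $-0.13$ & $-0.80$ & $-20\%$ & $18\%$ & $1.0\%$\\
\cite{mmv} & 0.290 & 0.205 & 0.16 & 0.098 & $-0.074$ & $-0.14$ & $-1.00$ & $-16\%$ & $29\%$ & $4.6\%$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The $B\to X_u\ell\bar\nu$ spectrum is proportional to $F_{99}$, so our result also gives the ratio ${\cal R}$ of the two rates with the same cut \cite{lt}. The strongest singularity, $cL_2$, is common to all three spectra, and it cancels in ${\cal R}$ at leading order in $1-\chi$. At $\chi=0.6$, to first order in the matrix elements, the dimension seven terms change the ratio by
\begin{equation}
\frac{\delta{\cal R}}{\cal R}=\frac{10\,r_G-17\,r_E+14\,s_E+4.3\,s_B-2.3\,s_{qB}+10\,f_3}{m_b^4}.
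\end{equation}
For both sets in Table~\ref{sizes} the two--quark part is below $0.2\%$. Added in absolute value, its terms give at most about $1.2\%$. A value $f_3=0.1\,{\rm GeV}^4$ would contribute $0.2\%$.

We have obtained the tree level OPE for the $B\to X_s\ell^+\ell^-$ dilepton mass spectrum through ${\cal O}(1/m_b^4)$. It involves the same five dimension seven two--quark matrix elements as the semileptonic $q^2$ moments, and two additional four--fermion matrix elements. For present estimates of the former, the near equality of the second and third order corrections does not continue to fourth order at the usual cut. The new terms are a few percent of the rate and about one percent or less of the ratio ${\cal R}$. Their separation from $f_1$ depends on $\mu$, and $f_1$ and its flavor dependence remain the largest hadronic uncertainty. The dimension eight terms for this decay have still to be calculated.

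\end{document}
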